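\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,a4,cite}
\def\epsbar{{\bar\epsilon}}
\def\At{\tilde A}
\def\Ah{\hat A}
\def\Tr{\mathop{\rm Tr}}
\allowdisplaybreaks[1]
\begin{document}
\begin{center}
{\large\bf Higgs-boson mass predictions and three-loop}\\[2ex]
{\large\bf non-supersymmetric counterterms beyond the gauge-less limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2ex}
\begin{abstract}
The counterterms needed for supersymmetric Higgs-boson mass predictions are
studied with all gauge couplings taken into account. We prove that, up to three
loops, dimensional reduction requires no supersymmetry-restoring counterterm in
the scalar potential. The proof covers the full MSSM, the NMSSM and any other
anomaly-free renormalizable $N=1$ gauge theory with at most one abelian factor.
In the gauge-less limit of the MSSM we extend the result to four loops, where one
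class of diagrams with $\gamma_5$-traces is kept. The counterterms are fixed by
Slavnov-Taylor identities with collinear momenta, for which four-dimensional
Dirac algebra is shown to be unambiguous.
\end{abstract}

\section{Introduction}

In the Minimal Supersymmetric Standard Model (MSSM) the quartic Higgs couplings
are given by the electroweak gauge couplings. This relation turns the mass $M_h$
of the lightest Higgs boson into a prediction. Since $M_h$ is measured more
precisely than it can be computed, ever higher orders are being evaluated
\cite{Review}. The two-loop effective potential is known with all couplings
\cite{Martin2}, the contributions of ${\cal O}(\alpha_t\alpha_s^2)$ are available
\cite{Kant}, and the three-loop effective potential has been obtained for a
general softly broken theory \cite{Martin3}.

These calculations rely on dimensional reduction (DRED) \cite{Siegel79} and on
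multiplicative renormalization. The original form of DRED is inconsistent
\cite{Siegel80}, however, and in the consistent form \cite{AV,DRED} the Fierz
identities fail, so that the regularized action is not supersymmetric. The
$L$-loop counterterm of the scalar potential may therefore have two parts,
\begin{align}
\delta^{(L)}V&=\delta^{(L)}V_{\rm sym}+\delta^{(L)}V_{\text{non-susy}},
\label{split}
\end{align}
of which only the first is generated by multiplicative renormalization. A finite
second part would shift $M_h$ without disturbing the cancellation of the $L$-loop
divergences.

Hollik and St\"ockinger \cite{HS} showed that the second part vanishes for the
MSSM Higgs potential at two loops, and St\"ockinger and Unger \cite{SU} did so at
three loops. Both proofs use the gauge-less limit $g_{1,2}\to0$, in which the
quartic Higgs couplings are zero and their relation to the gauge couplings is not
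tested. The full electroweak case was left open in Ref.~\cite{HS} already at two
loops, and we know of no later treatment.

There are further checks of a different kind. The potential of
Ref.~\cite{Martin3} was found to vanish in examples with supersymmetric vacua.
Different three-point vertices lead to the same three-loop $\beta$ function in
supersymmetric QCD \cite{HMS} and in pure super-Yang-Mills theories \cite{CM1},
if traces with $\gamma_5$ are kept. The four-loop $\beta$ function of the $N=2$
theory has been found to vanish \cite{BKV,CM2}. None of these results determines
the finite part of the $D$-term interactions in a chiral theory.

In this paper we prove that $\delta^{(L)}V_{\text{non-susy}}=0$ for $L\le3$, with
all couplings and in a general model. For the Higgs potential of the gauge-less
MSSM we prove the same for $L=4$.

As in Refs.~\cite{SQCD,HS,SU}, the counterterms are determined from
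Slavnov-Taylor identities. Instead of examining the diagrams with the
Fierz-violating vertex one by one, we evaluate all numerators in strictly four
dimensions and continue only the resulting scalar integrals. This prescription
goes back to Siegel. Chakraborty and Moch \cite{CM2} have recently advocated it
as a general scheme and tested it in the $N=2$ theory. The observation that its
ambiguities come from antisymmetrizing five indices is due to Avdeev, Chochia and
Vladimirov \cite{AV}. Our task is to find identities that are free of this
ambiguity and still fix the potential together with all counterterms for its
subrenormalization, and to show that for them the prescription is a correct
renormalization.

\section{Scalar potential and counterterms}
\label{sec:ct}

We consider chiral multiplets $(\phi_i,\psi_i)$ with superpotential $W$ and
vector multiplets $(A^a_\mu,\lambda^a)$ in the Wess-Zumino gauge. The gauge group
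has at most one $U(1)$ factor, and we may assume that each factor acts on some
matter field. The gauge couplings are absorbed in the generators $T^a$, and the
anomalies cancel,
\begin{align}
\Tr\big(T^a\{T^b,T^c\}\big)&=0 .
\label{anomaly}
\end{align}
With $W_i=\partial W/\partial\phi_i$, the supersymmetric part of the potential is
\begin{align}
V&=\sum_i|W_i|^2+\frac12\sum_a(\phi^\dagger T^a\phi)^2 .
\end{align}
We write $B$ for any of the bosons and $\chi$ for any of the fermions. Auxiliary
fields are eliminated. We use the Feynman gauge, which is no restriction for
(\ref{split}) because minimally subtracted bare couplings are gauge independent.

It is enough to treat the massless theory with cubic $W$. It has an $R$-symmetry
under which $\phi,\psi,\lambda$ have charges $\frac23,-\frac13,1$. Counterterms
of dimension four do not depend on masses or vacuum expectation values. A
parameter like $\mu$ is covered by regarding it as the constant value of an
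additional, arbitrarily weakly coupled singlet. Gaugino masses and $A$-terms
carry $R$-charge $-2$, so the operators of dimension three that they generate are
again $\lambda\lambda$ and $\phi^3$. These and the bosonic mass terms have free
coefficients, and nothing has to be restored there.

In consistent DRED \cite{DRED}, vector fields and $\gamma$-matrices live in a
quasi-four-dimensional space (Q4S) with $g^\mu{}_\mu=4$. The metric splits as
$g=\hat g+\tilde g$, and $A$ splits into the $D$-dimensional gauge field $\Ah$
and the $\varepsilon$-scalars $\At$. The matrix $\gamma_5$ anticommutes. We call
the parts of a trace without and with $\gamma_5$ {\em even} and {\em odd}. In
Refs.~\cite{DRED,HS,SU} odd traces are zero. At the orders considered here they
contribute, and we include them by the rule given in section~\ref{sec:eval}.

Gauge invariance and supersymmetry are expressed by
\begin{align}
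S(\Gamma)&=\int\sum_\Phi\frac{\delta\Gamma}{\delta Y_\Phi}
\frac{\delta\Gamma}{\delta\Phi}+\text{linear terms}=0 .
\label{STI}
\end{align}
Here $\Gamma$ generates the one-particle irreducible (1PI) functions, and
$Y_\Phi$ is the source of the BRS variation $s\Phi$, which contains the
Faddeev-Popov ghost $c$ and the constant supersymmetry ghost $\epsilon$. Apart
from source terms, $\epsilon$ occurs only in the two vertices
\begin{align}
\bar c\,\epsbar\slashed\partial\lambda,\qquad
(\epsbar\gamma^\mu\epsilon)\,\bar c\,\partial_\mu\bar c
\label{twoleg}
\end{align}
that come from gauge fixing. We use three known facts.
\begin{itemize}
\item[(a)] If (\ref{anomaly}) holds, there is a renormalized $\Gamma$ that
satisfies (\ref{STI}), the ghost equations and the global symmetries
\cite{MPW,HKS}. We call it the supersymmetric theory.
\item[(b)] Recursive minimal subtraction of dimensionally regularized tensor
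integrals is a correct renormalization \cite{BM}, also in the presence of
$\varepsilon$-scalars \cite{JJR}. Two correct renormalizations that agree below
$L$ loops differ at $L$ loops by local terms allowed by power counting.
\item[(c)] With even traces only, DRED preserves gauge invariance \cite{DRED}.
Its $\epsilon$-independent counterterms thus consist of field renormalizations
and gauge-invariant terms.
\end{itemize}

Multiplicative renormalization changes the gauge couplings and $W$, and it
transforms $\phi,\psi,\lambda,\Ah,\At,c$ linearly and independently, with the
inverse transformation for the sources. We call the resulting bare action
symmetric. Gauge invariance and $R$-symmetry alone would allow the more general
terms
\begin{subequations}
\label{general}
\begin{align}
{\cal L}_{\rm int}={}&-V(\phi)-y_{i,jk}\,\phi_i\psi_j\psi_k
-\lambda^a\phi^\dagger G^a\psi
\nonumber\\
&-\tilde V(\phi,\At)+\At^a_\mu\big(\bar\psi\bar\sigma^\mu h^a\psi
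+\kappa^a_{bc}\bar\lambda^b\bar\sigma^\mu\lambda^c\big),
\\
{\cal L}_{\rm ext}={}&Y_\phi\,\epsilon U\psi
+Y_\psi\big[\sigma^\mu\epsbar\,(U'\partial_\mu\phi+\At^a_\mu K^a\phi)
+\epsilon f(\phi)^*\big]
+u\,Y_A^\mu\,\epsbar\bar\sigma_\mu\lambda
\nonumber\\
&+Y^a_\lambda\big[u'\sigma^{\mu\nu}\epsilon\,\partial_\mu A^a_\nu
+\epsilon\,(\phi^\dagger{\cal D}^a\phi+t^{abc}\At^b\!\cdot\!\At^c)^*\big]+\ldots
\end{align}
\end{subequations}
Two-component spinors are used only as an abbreviation for chiral projections.
Hermitian conjugates and the numerical factors of the classical action are
suppressed. For $\varepsilon$-scalars, $u,u'$ are replaced by independent
coefficients $\tilde u,\tilde u'$. The potential $\tilde V$ contains
$\At^2\phi^\dagger\phi$ and $\At^4$. The dots stand for the other terms of the
form $Y_\chi\epsilon B$ and $Y_\chi\epsilon BB$: those containing $\Ah$, and
$Y_\lambda\sigma^{\mu\nu}\epsilon\,\At_\mu\At_\nu$. Classically,
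\begin{gather}
U=U'=u=u'=1,\qquad G^a={\cal D}^a=K^a=h^a=T^a,\nonumber\\
y_{i,jk}=W_{ijk},\qquad f_i=W_i,\qquad t=0,
\end{gather}
and $\kappa^a$ is the adjoint generator. Counterterms quadratic in $\epsilon$
contain at most one quantum field. They enter neither 1PI loops nor the
identities below.

From any $L$-loop counterterm we can subtract a symmetric one such that the
remainder, denoted by $\delta$, has no kinetic terms and no gauge or ghost
vertices. Using unitary rotations of $\psi$ and $\lambda$ and a change of $W$, we
also arrange that
\begin{align}
\delta U=\delta U^\dagger,\qquad \delta u=\delta u^*,\qquad
\delta y_{(i,jk)}=0,
\label{match}
\end{align}
where the brackets denote total symmetrization. Then
$\delta V=\delta^{(L)}V_{\text{non-susy}}$. Section~\ref{sec:odd} will show that
odd traces do not interfere with this use of (c) for the vertices that we need.

\section{Slavnov-Taylor identities for the counterterms}
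\label{sec:sti}

We use the following derivatives of (\ref{STI}), each of which has a single open
spinor line:
\begin{align}
\frac{\delta^{m+2}S(\Gamma)}{\delta\epsilon\,\delta\chi\,\delta B_1\cdots\delta B_m}=0
\quad(m\le3),\qquad\qquad
\frac{\delta^4S(\Gamma)}{\delta\epsilon\,\delta\epsbar\,\delta Y_B\,\delta B}=0 .
\label{ids}
\end{align}
All external momenta are chosen collinear, $p_j=x_jn$, where $n$ is a Euclidean
unit vector and no proper partial sum of the $x_j$ vanishes. Such momenta are
non-exceptional, so there are no infrared divergences. In the second identity,
$Y_A$ and $A$ have the same transverse polarization. The polarizations are
restricted further according to the loop order:
\begin{itemize}
\item At $L=1$ they lie in the span of $n$ and two more vectors, and at $L=2$ in
the span of $n$ and one more vector. Each additional vector may be
$D$-dimensional or $(4-D)$-dimensional.
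\item At $L=3$ all bosons are scalars $\phi,\phi^\dagger$, except in the two
identities $\epsbar\lambda\Ah$ and $\epsilon\epsbar Y_A\Ah$. These are taken with
a transverse polarization $e$ and are projected by a trace without $\gamma_5$.
\end{itemize}
Sections \ref{sec:eval} and \ref{sec:odd} establish two statements about these
identities.
\begin{itemize}
\item[(I)] With a symmetric bare action they hold exactly in $D$ dimensions.
\item[(II)] The Green functions in them, odd traces included, are correctly
subrenormalized by the counterterms of lower order.
\end{itemize}

Suppose that the relevant counterterms below $L$ loops are symmetric. At $L$
loops, each identity consists of a part linear in the $L$-loop functions and of
products of finite functions of lower order. By (I) and (II), the $L$-loop poles
are local and satisfy the identities linearized around the classical action. If
this forces them to be symmetric, the minimally subtracted functions satisfy
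(\ref{ids}). By (a) and (b), their difference from the supersymmetric theory is
then a finite local solution of the same linear equations, now without
$\varepsilon$-scalars. So it remains to solve these equations for the remainder.
Their relative coefficients follow from the fact that the classical values are a
solution of the full identities.

The identities with one boson give
\begin{subequations}
\label{norm}
\begin{align}
\epsilon\psi\phi^\dagger:&\quad\delta U=\delta U'^\dagger,&
\epsilon\epsbar Y_\phi\phi:&\quad\delta U+\delta U'=0,\\
\epsbar\lambda A:&\quad\delta u=\delta u'^*,&
\epsilon\epsbar Y_AA:&\quad{\rm Re}\,(\delta u+\delta u')=0 .
\label{normb}
\end{align}
\end{subequations}
At $L=3$ only the real part of the first equation in (\ref{normb}) is available.
Together with (\ref{match}) we obtain $\delta U=\delta U'=\delta u=0$ for
$L\le3$, and $\delta u'=0$ for $L\le2$.

The identities with two and three scalars now read
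\begin{subequations}
\label{chain}
\begin{align}
\epsbar\lambda\phi^\dagger\phi:&\quad
2\phi^\dagger\delta G^a\partial_\mu\phi
-\partial_\mu(\phi^\dagger\delta{\cal D}^a\phi)
=\delta u\,\big(\phi^\dagger T^a\partial_\mu\phi
-\partial_\mu\phi^\dagger T^a\phi\big),
\label{chaina}\\
\epsbar\psi\phi\phi:&\quad
\delta y_{i,jk}\,\phi_i\partial_\mu\phi_k=\partial_\mu\delta f_j(\phi),
\label{chainb}\\
\epsilon\psi\phi\phi^\dagger\phi^\dagger:&\quad
\frac{\partial\,\delta V}{\partial\phi_i}
=\delta\Big[y_{k,ij}\phi_kf_j^*
+(\phi^\dagger G^a)_i\,(\phi^\dagger{\cal D}^a\phi)^*\Big].
\label{chainc}
\end{align}
\end{subequations}
Equation (\ref{chaina}) ties the gaugino coupling and the $D$-term to the gauge
coupling without an external vector boson. Its right-hand side vanishes. The two
scalar momenta are independent multiples of $n$, so the coefficient of
$\partial\phi^\dagger$ gives $\delta{\cal D}=0$, and that of $\partial\phi$ then
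gives $\delta G=0$. By (\ref{chainb}), $\delta y_{i,jk}$ is symmetric in $i,k$.
It is symmetric in $j,k$ by definition, so (\ref{match}) implies $\delta y=0$ and
$\delta f=0$. Finally (\ref{chainc}) gives
\begin{align}
\delta V&=0 .
\label{dV}
\end{align}

To continue the induction we also need the poles of the $\varepsilon$-scalar
couplings for $L\le2$. Equations (\ref{normb}) hold for $\tilde u,\tilde u'$ as
well and leave a phase, $\delta\tilde u'=-\delta\tilde u=i\alpha$. Take two bosons
with momenta $x_1n,x_2n$ and all $\varepsilon$-scalars along the same direction.
Then, with a suitable normalization of $t$,
\begin{subequations}
\begin{align}
\epsilon\psi\At^a\phi^\dagger:&\quad
(x_1+x_2)\,\delta K^{a\dagger}=x_2\,\delta h^a+x_1\,i\alpha T^a,\\
\epsbar\lambda^c\At^a\At^b:&\quad
(x_1+x_2)\,\delta t^{cab}=x_2\,\delta\kappa^a_{bc}+x_1\,\delta\kappa^b_{ac}.
\end{align}
\end{subequations}
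The first equation gives $\delta K^{a\dagger}=\delta h^a=i\alpha T^a$. Since
$h^a$ is hermitian, all three vanish. The second shows that $\delta\kappa^a_{bc}$
is symmetric in $a,b$. It is also hermitian in $b,c$, and therefore
$\delta\kappa=\delta t$ is a real, totally symmetric invariant tensor. This
solution is not excluded by (\ref{ids}), and we have to compute it.

A symmetric invariant tensor is determined by its values $\delta t(X,X,X)$ on the
Cartan subalgebra. Let $q_i$ be the eigenvalues of $X$. At one loop the group
factor is $\sum q_i^3=0$. At two loops we claim that
\begin{align}
\delta t(X,X,X)&=c_1\sum_iC_i\,q_i^3+c_2\sum_{ijk}|W_{ijk}|^2q_iq_jq_k ,
\label{tform}
\end{align}
where $C_i$ is the quadratic Casimir and $c_{1,2}$ do not depend on the model.
Indeed, purely adjoint diagrams vanish because of the automorphism $X\to-X$. A
matter loop with one adjoint line reduces by commutators to the first sum and to
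the sums over roots $\sum_\rho\rho(X)^j\Tr(X^{3-j}E_\rho E_{-\rho})$ with
$j=1,2,3$. These vanish when $\rho$ is paired with $-\rho$ and (\ref{anomaly}) is
used. Diagrams with two matter traces contain (\ref{anomaly}) or a scaleless
integral. In the Yukawa diagrams, any symmetric cubic polynomial in three charges
with zero sum is a multiple of $q_iq_jq_k$.

Both sums in (\ref{tform}) can be non-zero in anomaly-free $U(1)$ models, the
first for instance with charges $1,5,-7,-8,9$. So we can compute $c_{1,2}$ there.
The function $\Gamma_{\epsilon Y_\lambda}$ in a constant field $\At$ is then
obtained from the vacuum diagrams by giving the scalars squared masses $q_id$ and
differentiating at $d=0$. The one-loop term is finite since $\sum q_i^3=0$. The
diagram with two traces is this term times a bubble, whose pole is cancelled by
the one-loop counterterms. For the other diagrams, let $z_r=k_r^2+q_r^2\At^2$ and
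$\Delta_r=1/(z_r+q_rd)$ for the three Euclidean lines. Their integrands are
proportional to
\begin{subequations}
\begin{align}
I_W&=\Delta_1\Delta_2+\frac{z_3-z_1-z_2}{z_1z_2}\,\Delta_3+\text{cyclic},\\
I_g&=\frac{4\Delta_1}{z_3}
-\frac{2z_1+2z_2-z_3}{2z_3}\,\Delta_1\Delta_2+\frac12\Delta_1\Delta_2
+2\,\frac{z_1-z_2-z_3}{z_2z_3}\,\Delta_1-\frac{z_1+z_2-z_3}{z_1z_2z_3}.
\end{align}
\end{subequations}
In $I_g$, line 3 is neutral and $q_1=q_2=q$. Its terms are the seagull,
scalar-vector, quartic, gaugino and fermion-vector diagrams. Using the symmetry
$1\leftrightarrow2$ of the integral over $I_g$, we find at $d=0$
\begin{subequations}
\begin{align}
\partial_dI_W&=-\frac{q_1+q_2+q_3}{z_1z_2z_3}=0,\\
\partial_dI_g&\to-\frac{q}{z_1^2z_2z_3}
\big[4z_2-(2z_1+2z_2-z_3)+z_3+2(z_1-z_2-z_3)\big]=0 .
\end{align}
\end{subequations}
This is the cancellation behind the non-renormalization of the Fayet-Iliopoulos
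term \cite{FNPRS}. It gives $c_1=c_2=0$ and hence $\delta t=\delta\kappa=0$.

Each term abbreviated by the dots in (\ref{general}) is now the only unknown in
the identity with the same bosons. It appears there multiplied by the invertible
matrix $\slashed p$, and so its remainder vanishes. The identities
$\epsilon\psi\phi^\dagger\At\At$ and $\epsbar\lambda\At\At\At$ then give
$\delta\tilde V=0$. At one loop this covers all terms. At two loops we lack the
second $(4-D)$-dimensional direction needed for
\begin{align}
\At^4\qquad\text{and}\qquad Y_\lambda\sigma^{\mu\nu}\epsilon\,\At_\mu\At_\nu .
\label{left}
\end{align}
Neither contributes to a one-loop diagram without external
$\varepsilon$-scalars: the first needs two loops, and in the second
$\sigma^{\mu\nu}$ is contracted with $\tilde g_{\mu\nu}$. They play no role at
$L=3$, and the induction is complete once (I) and (II) are proved.

\section{Evaluation of the identities}
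\label{sec:eval}

We expand in the bare parameters and use bare fields. The Feynman rules then
contain $g^{\mu\nu}$ and momenta, but not $\hat g$ or $\tilde g$ separately. The
open spinor line is closed by a trace with a projector made of $\gamma_5$ and the
slashed external directions. Each numerator $N$ is thus a scalar function of the
loop momenta and the external directions.

We evaluate $N$ with four-dimensional vectors and matrices, odd traces included.
The part with an odd number of Levi-Civita tensors is dropped, since its integral
would need four external directions. The rest is a polynomial $P$ in the scalar
products. It has two properties.
\begin{enumerate}
\item If there are at most four vectors, $P$ is unique.
\item If there are five vectors, $P$ is unique up to multiples of their Gram
determinant, which has degree ten in the vectors.
\end{enumerate}
Both follow because the Gram matrices of vectors in ${\mathbb C}^4$ are exactly
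the symmetric matrices of rank at most four, and because the determinant of a
generic symmetric matrix is irreducible. We define the diagram by integrating $P$
with its denominators over $D$-dimensional loop momenta, which are orthogonal to
any $(4-D)$-dimensional direction.

When $P$ is unique, it can be computed by any covariant rules that are valid in
four dimensions. For even traces these may be the Q4S rules, so the even part
{\em is} the diagram of consistent DRED. An odd trace may be opened at any
reading point \cite{KKS} and replaced by the antisymmetric rank-four part of the
resulting Q4S string, two such parts being contracted with $g^{\mu\nu}$. The
result does not depend on the reading points.

Now recall the diagrammatic proof of (\ref{STI}) \cite{tHV,BM,DRED}. Consider
the 1PI diagrams with one insertion of
$S(\Gamma_{\rm cl})=\int\sum s\Phi\,\delta\Gamma_{\rm cl}/\delta\Phi$. In four
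dimensions, where the Fierz identities hold, this vertex is zero. Hence the
numerators belonging to each graph add up to zero. On the other hand, draw each
term of the insertion as two vertices, $s\Phi$ and
$\delta\Gamma_{\rm cl}/\delta\Phi$, joined by a dummy line. The diagrams in which
the dummy line is not part of a loop add up to $S(\Gamma)$. In the others,
$\delta\Gamma_{\rm cl}/\delta\Phi$ comes either from an interaction or from a
kinetic term. A kinetic term cancels the adjacent propagator. It leaves either a
scaleless integral or a diagram of the first kind with the opposite sign.

The identity $S(\Gamma)=0$ is thus a consequence of finitely many relations
\begin{align}
\sum N=0,\qquad N=-k^2N'
\label{rel}
\end{align}
between four-dimensional numerators, up to linear changes of the loop momenta.
With $L$ loops and $4-L$ external directions, property 1 shows that (\ref{rel})
holds for the polynomials $P$, and therefore for the $D$-dimensional integrals.

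The diagrams that add up to $S(\Gamma)$ do factorize into the Green functions
defined by the same rule. To see this, expand a factor in the sixteen Dirac
matrices, or take its free index if it is bosonic. The coefficients are
antisymmetric tensors or their duals. No such tensor can be formed with $\hat g$,
so integration leaves only the structures built from the external directions,
which are those extracted by the projectors.

This proves (I) except for the two three-loop identities with a transverse gauge
field. They depend on five vectors: three loop momenta, $p$ and $e$. Here we use
property 2. A three-loop two-point graph whose vertices have at least three legs
has $I\le8$ lines. If the identity has mass dimension $\omega$, the numerator has
degree $\omega-12+2I\le\omega+4$ in the momenta. For $\epsbar\lambda\Ah$ we have
$\omega=2$, one polarization and the projector $\slashed e$. For
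$\epsilon\epsbar Y_A\Ah$ we have $\omega=1$, two polarizations and the projector
$\slashed p$. In both cases the total degree is at most eight.

There are also vertices with two legs, namely (\ref{twoleg}) and the bilinear
terms of the insertion. Each adds a denominator $k^2$ to its line. Those with at
most one $\epsilon$ contain the kinetic operator of an adjacent field, which
removes this denominator again. An extra denominator survives only if both
$\epsilon$ lie on the same line, either at one vertex or at the two ends of a
gaugino propagator. The numerator of that line then contains
\begin{align}
\epsbar\slashed k\epsilon\qquad\text{or}\qquad
k^2\,\epsbar\gamma^\mu\epsilon-k^\mu\,\epsbar\slashed k\epsilon .
\end{align}
After projection, such a numerator has degree at most ten and vanishes for
$k^2=k\cdot p=0$. The Gram determinant does not vanish identically there. Hence,
after the explicit factors $k^2$ are cancelled, it cannot appear in any of the
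relations (\ref{rel}), nor in the difference of two covariant evaluations. This
completes the proof of (I).

\section{Fermion loops with $\gamma_5$}
\label{sec:odd}

For even traces, (II) follows from fact (b). A diagram with odd traces and fixed
reading points is an ordinary tensor integral contracted with a constant tensor,
so (b) applies to it as well. We have to show that the subtractions prescribed by
(b) are those generated by the bare action. This is the case under two
conditions. First, the reading point must lie outside each divergent subgraph
that {\em cuts} an odd loop, i.e.\ contains only part of it. Second, proper
subgraphs containing a whole odd loop must need no subtraction. The open line is
always read from its external spinors.

Consider first a single closed odd loop. After integration over its own momentum
it is an antisymmetric tensor of rank four, built from the indices and momenta of
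its legs. The number of its scalar legs is even. With at most four legs, only
$AAA$, $AAAA$ and $AA\phi^\dagger\phi$ are therefore possible. The group factor
of the first is (\ref{anomaly}). That of the second is
\begin{align}
\Tr(T^aT^bT^cT^d-T^dT^cT^bT^a)
&=\tfrac12\Tr\big(\{T^a,T^b\}[T^c,T^d]+[T^a,T^b]\{T^c,T^d\}\big),
\end{align}
which vanishes by (\ref{anomaly}), too. We obtain a third property.
\begin{enumerate}
\setcounter{enumi}{2}
\item A closed odd loop is finite and needs at least four legs. With four legs it
is of the type $AA\phi^\dagger\phi$ and needs two independent momenta.
\end{enumerate}

At two loops we allow arbitrary momenta. In a diagram with an open spinor line or
a ghost line, a closed fermion loop is attached by exactly two lines. By
property 3, an odd loop must carry two external bosons. The only superficially
divergent function of this kind is $\Gamma_{\epsilon Y_\chi BB}$. Its divergence
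is logarithmic and can be computed at zero external momenta, where the loop
depends on one momentum only and vanishes. In a purely bosonic two-loop function
the odd part contains a Levi-Civita tensor, and its only possible counterterms
are
\begin{align}
\varepsilon^{\mu\nu\rho\sigma}A_\mu A_\nu\partial_\rho A_\sigma,\qquad
\varepsilon^{\mu\nu\rho\sigma}A_\mu A_\nu A_\rho A_\sigma .
\label{bardeen}
\end{align}
Such parts drop out of identities with two external directions. This proves (II)
for $L\le2$. It also shows that fermionic two- and three-point functions have no
odd part at this order. The gauge identities that fix the gauge vertices are thus
those of fact (c), apart from (\ref{bardeen}).

At three loops, a bosonic function in our identities can receive an odd
contribution only from two odd loops. They are joined by two lines, and each
carries two external legs by property 3. Hence $\Gamma_{\phi^\dagger\phi}$,
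$\Gamma_{AA}$, $\Gamma_{A\phi^\dagger\phi}$ and the ghost vertices have no odd
part. Fact (c) therefore applies to $\Ah\phi^\dagger\phi$, the only three-loop
gauge vertex used in section~\ref{sec:sti}. In the scalar four-point function
there is a product of two boxes $AA\phi^\dagger\phi$. It has no subdivergence,
and it has no overall divergence because the boxes vanish at zero external
momenta.

Among the three-loop functions with an open line, only
$\Gamma_{\epsilon Y_\lambda A}$ has an external vector boson. Suppose that its
open line contains a propagator. Then it closes a loop with a ghost line, an odd
loop has at most three legs, and the diagram vanishes. Otherwise the open line is
a single vertex, and the odd part is proportional to
$\sigma_{\mu\nu}\varepsilon^{\mu\nu\rho\sigma}e_\rho p_\sigma$. This is removed by
our projection, together with any contribution of (\ref{bardeen}).

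In all other functions with an open line there are at most three external bosons,
all of them scalars. Two odd loops would need four, so there is one odd loop $C$.
A two-loop bosonic subgraph has at most two vector legs here, and
(\ref{bardeen}) cannot occur. The second condition is thus met.

For the first condition, let $\gamma$ be a divergent subgraph that cuts $C$. By
power counting it is a fermion self-energy or a vertex $\chi\chi B$. It has one
loop, since $C$ and the open line still need two loops after $\gamma$ is
contracted. So $C\cup\gamma$ is a two-loop bosonic graph, joined to the rest by
two lines. All momenta entering it are combinations of $n$ and one loop momentum
$k$. Its odd part, and that of its counterterm diagrams, must therefore have the
form
\begin{align}
F(k,n)\,\varepsilon^{\mu\nu\rho\sigma}k_\rho n_\sigma ,
\label{blob}
\end{align}
where $\mu,\nu$ belong to the two lines. The function $F$ can be projected out
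with at most four vectors and does not depend on the reading point.

Expression (\ref{blob}) vanishes unless external scalars are attached to
$C\cup\gamma$. By $R$-symmetry there are then at least two, so that $C\cup\gamma$
has at least four legs. A second divergent subgraph cutting $C$ would either
require a fourth loop or consist of the boson line of $\gamma$ and the other arc
of $C$. In the latter case $C\cup\gamma$ would have at most two legs. Hence
$\gamma$ is unique. We choose the reading point outside $\gamma$, in the same way
for all diagrams with the same contracted graph. Their subtractions then add up
to the one-loop counterterms of the bare action.

This proves (II). With (\ref{dV}) we arrive at
\begin{align}
\delta^{(L)}V_{\text{non-susy}}&=0\qquad\text{for }L=1,2,3,
\label{result3}
\end{align}
for arbitrary gauge and Yukawa couplings.

\section{Four loops in the gauge-less limit}

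At four loops property 1 leaves no room for an external direction. In the
gauge-less MSSM none is needed. We set $\mu$ and the soft terms to zero and
expand around generic constant Higgs doublets ${\cal H}_{1,2}$. The derivative of
(\ref{STI}) with respect to $\epsilon$ and a Higgsino $\tilde H$ at zero momentum
is
\begin{align}
\Gamma_{\epsilon Y_H\tilde H}\,\Gamma_H
+\sum_\chi\Gamma_{\epsilon Y_\chi}\Gamma_{\chi\tilde H}&=0 .
\label{tad}
\end{align}
The first factor is a non-zero constant, since $sH$ is linear in this limit. The
functions $\Gamma_{\epsilon Y_\chi}$ vanish by colour, lepton number and the
$R$-symmetry under which the Higgs bosons are neutral. Therefore $\Gamma_H=0$.
Masses do not affect the relations (\ref{rel}), except that $k^2$ becomes
$k^2-m^2$. So this holds through four loops in $D$ dimensions, as well as in the
supersymmetric theory.

These tadpoles are infrared finite. A divergence requires a subgraph of soft
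massless lines whose effective vertices have dimensions $d_v$ with
$\sum(4-d_v)\ge4$. At tree level no vertex of massless fields has $d_v<4$. Their
one-loop mass terms vanish, since supersymmetry is unbroken. For
$\varepsilon$-scalars this follows because a constant $\At$ shifts the masses of
bosons and fermions equally. Each unit in the sum thus costs at least one hard
loop, and a divergence needs five loops.

Next we check the subrenormalization. The three-loop counterterms enter one-loop
diagrams. For the massive fields they are kinetic, Yukawa and quartic terms, which
are symmetric by (\ref{chain}). For the massless fields the diagrams are
scaleless, and so is the diagram with the two-loop $\At^4$ vertex
of~(\ref{left}).

An odd contribution to a vacuum diagram needs two odd loops. If two boson lines
separate them, each side depends on one momentum and two indices and vanishes. At
four loops the only other possibility is a pair of triangles joined by three
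lines. At least two of these must be gluons, and the couplings of three gluons
contain no $\gamma_5$. What remains are two quark triangles joined by two gluons
and a Higgs boson, of ${\cal O}(\alpha_{t,b}^2\alpha_s^2)$ in $M_h^2$.

The divergent subgraphs of this diagram are the three-loop quark self-energies
obtained by removing one quark line. Each odd trace consists of a quark mass
times exactly four $\gamma$-matrices. It is therefore cyclic already as a Q4S
tensor, and the reading point can be moved out of each subgraph separately. The
subtraction is a quark-mass term, and inserting it in the remaining loop amounts
to the projection that defines the three-loop self-energy in
section~\ref{sec:eval}. Hence the diagram is correctly subrenormalized by the
symmetric three-loop Yukawa counterterm, including its odd part.

By fact (b), the regularized four-loop tadpole differs from that of the
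supersymmetric theory only by the derivative of a local potential. Both tadpoles
vanish for all generic ${\cal H}_{1,2}$, and $\delta^{(4)}V_{\rm sym}$ contains no
quartic Higgs term in this limit. Thus
\begin{align}
\delta^{(4)}V_{\text{non-susy}}({\cal H}_1,{\cal H}_2)&=0
\qquad\text{for }g_1=g_2=0 .
\label{result4}
\end{align}

\section{Conclusions}

We have shown that multiplicative renormalization of the scalar potential is
correct in DRED through three loops, including all electroweak contributions.
This answers the question on the full two-loop level raised in Ref.~\cite{HS} and
removes the gauge-less limit from the three-loop result of Ref.~\cite{SU}. The
statement (\ref{result3}) is not tied to the MSSM, and it includes the one- and
two-loop counterterms needed for subrenormalization. The three-loop Yukawa and
gaugino couplings are symmetric as well if odd traces are evaluated as in
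section~\ref{sec:eval}.

In the gauge-less MSSM, (\ref{result4}) covers all four-loop orders from
$\alpha_{t,b}\alpha_s^3$ to $\alpha_{t,b}^4$. Odd traces may be dropped except at
${\cal O}(\alpha_{t,b}^2\alpha_s^2)$. With electroweak couplings, products of two
odd triangles already occur in the massive three-loop self-energies. They have to
be included, but they converge and can be evaluated in four dimensions.

We have not determined the two-loop terms (\ref{left}) and (\ref{bardeen}), or
the three-loop counterterms with $\varepsilon$-scalar legs and those of the
fermion gauge vertices. Neither result depends on them. The full four-loop level
would require some of them, and there both the number of vectors and the degree
of the numerators are large enough for Gram determinants to appear. Whether DRED
needs supersymmetry-restoring counterterms at that level remains open.

\end{document}
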